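# Bi-embeddability of graphs is universal for degree spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which sets of Turing degrees are bi-embeddability spectra. They are exactly the upward closures of single classes of lightface $\Sigma^1_1$ equivalence relations, and all are realized by graphs. The proof rests on an interpolation theorem that strengthens the Louveau–Rosendal completeness theorem for graphs. We also prove that isomorphism spectra, elementary bi-embeddability spectra and bi-embeddability spectra form a strictly increasing hierarchy. A finite union of incomparable cones is a bi-embeddability spectrum exactly when the bases of the cones are hyperarithmetically equivalent. These results answer all four questions of Fokina, Rossegger and San Mauro.

## 1. Introduction

Structures are countably infinite, in computable relational languages. A structure on $\omega$ is identified with its atomic diagram. Structures and finite tuples of reals and integers are coded as elements of $2^\omega$. Pointclasses are lightface, and a set of degrees is identified with the set of reals having those degrees.

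We write $A\hookrightarrow B$ if $A$ is isomorphic to an induced substructure of $B$. We write $A\approx B$ if each embeds in the other, and $A\approx_e B$ if each embeds elementarily in the other.

For $C\subseteq 2^\omega$, let ${\uparrow}C$ be the set of degrees that compute a member of $C$, and let $\operatorname{cone}(a)={\uparrow}\{a\}$. The *spectrum* of $x$ under an equivalence relation $E$ is
$$\operatorname{Sp}_E(x)={\uparrow}[x]_E$$
(see [FST, M15, Yu]). Let **ISO**, **EBE** and **BE** be the collections of spectra of structures under $\cong$, $\approx_e$ and $\approx$.

Spectra are often defined without taking the upward closure. For these three relations, the two definitions agree except on automorphically trivial structures [Kn]. On such structures the three relations coincide [FRS], so nothing is lost by our convention.

### Previous results

Fokina, Rossegger and San Mauro [FRS] showed that cones, the noncomputable degrees and the hyperimmune degrees belong to BE. They also studied the spectra of linear orders and of strongly locally finite graphs. Their examples are all isomorphism spectra.

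They call a family of structures bi-embeddable with $A$ a *basis* for $A$ if the isomorphism spectra of its members have union $\operatorname{Sp}_\approx(A)$ and no member's spectrum is contained in another's. They asked:

1. Is there a bi-embeddability spectrum that is not an isomorphism spectrum, and vice versa?
2. Is there a structure with a finite basis of size greater than one?
3. Is there a structure with a countably infinite basis?
4. Can a bi-embeddability spectrum be the union of two incomparable cones?

Rossegger [R18, R22] studied EBE. He showed that if $S$ is the bi-embeddability spectrum of a nontrivial graph, then $\{\mathbf d:\mathbf d'\in S\}\in\mathrm{EBE}$. He reported that all attempts to separate ISO, EBE and BE had been unsuccessful [R22]. I know of no later separation. For elementary equivalence, Andrews and Miller [AM] found spectra outside ISO, including the PA degrees and a union of two cones.

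Louveau and Rosendal [LR] proved that every analytic quasi-order is Borel reducible to embeddability of graphs. Friedman and Motto Ros [FM] strengthened this to bireducibility with embeddability on an isomorphism-invariant Borel class. These theorems do not determine spectra. A graph bi-embeddable with an output of the reduction need not be isomorphic to any output, and the coded information may be lost in it.

### New results

**Theorem 1 (characterization).** For a set $S$ of Turing degrees, the following are equivalent.

- (a) $S$ is the bi-embeddability spectrum of a graph.
- (b) $S$ is the bi-embeddability spectrum of a structure.
- (c) $S={\uparrow}C$ for a class $C$ of a $\Sigma^1_1$ equivalence relation on $2^\omega$.
- (d) $S={\uparrow}C$ for a nonempty set $C$ that is uniformly $\Sigma^1_1$ in its members. That is, some $\Sigma^1_1$ relation $R$ satisfies $C=\{y:R(x,y)\}$ for every $x\in C$.

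Thus bi-embeddability of graphs realizes every spectrum of every $\Sigma^1_1$ equivalence relation. The main step is the following.

**Theorem 2 (interpolation).** Let $\preceq$ be a $\Sigma^1_1$ quasi-order on $2^\omega$. There is a computable map $x\mapsto G_x$ from $2^\omega$ to simple undirected graphs such that:

- (i) $x\preceq y$ if and only if $G_x\hookrightarrow G_y$;
- (ii) every graph $H$ with $G_x\hookrightarrow H\hookrightarrow G_y$ computes a real $z$ with $x\preceq z\preceq y$.

Part (i), relativized, is the Louveau–Rosendal theorem for graphs. Part (ii) is new, and our proof of both parts is self-contained.

The next theorem gives a criterion that refers only to $S$ and requires no uniformity.

**Theorem 3.** Let $S$ be a nonempty upward closed set of degrees. If $S$ is $\Delta^1_1(x)$ for every $x\in S$, then $S\in\mathrm{BE}$. If $S\in\mathrm{BE}$, then $S$ is $\Sigma^1_1(x)$ for every $x\in S$.

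**Theorem 4.**

- (i) Let $a_1,\dots,a_n$ be pairwise Turing incomparable. Then $\bigcup_i\operatorname{cone}(a_i)\in\mathrm{BE}$ if and only if the $a_i$ are all hyperarithmetically equivalent.
- (ii) For every $1\le\kappa\le\aleph_0$, there is a graph that has a basis and all of whose bases have size $\kappa$.

**Theorem 5.** $\mathrm{ISO}\subsetneq\mathrm{EBE}\subsetneq\mathrm{BE}$.

Theorem 5 answers Question 1, and Theorem 4 answers Questions 2–4 positively.

## 2. Proof of the interpolation theorem

The graph $G_y$ is built from all finite approximations to chains $x_0\preceq\dots\preceq x_n=y$. Finite chains of witnesses also underlie the normal form in [LR]. The new ingredient is an edge relation between approximations. When two approximations disagree, it records a bit of the coordinate just above their highest disagreement. This lets us decode a coordinate of the chain from any intermediate subgraph.

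### 2.1. A coloured graph

Fix a computable tree $T$ on $2\times2\times\omega$ such that
$$x\preceq y\iff\exists w\in\omega^\omega\ \forall k\ \ (x{\restriction}k,\ y{\restriction}k,\ w{\restriction}k)\in T.$$

A *$y$-node of width $n\ge0$ and length $k\ge0$* is a tuple
$$p=(s_0,\dots,s_n;\,u_1,\dots,u_n),\qquad s_i\in2^k,\quad u_i\in\omega^k,$$
such that $s_n=y{\restriction}k$ and $(s_{i-1},s_i,u_i)\in T$ for $1\le i\le n$. We write $|p|=k$ and $s_i(p)=s_i$.

Under coordinatewise extension, the $y$-nodes of width $n$ form a tree $F^n_y$, whose root is its node of length $0$. The tree $F^0_y$ is a single infinite ray. An infinite branch of $F^n_y$ determines reals $x_0\preceq\dots\preceq x_n=y$, where $x_i$ is the union of the coordinates $s_i$ along the branch.

Two strings are *comparable* if one is an initial segment of the other. For $p,q\in F_y^n$, put
$$\delta(p,q)=\min\{i\le n:\ s_j(p)\text{ and }s_j(q)\text{ are comparable whenever }i\le j\le n\}.$$
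This is defined because $s_n(p)$ and $s_n(q)$ are initial segments of $y$.

The coloured graph $\Gamma_y$ has three vertices $t_p,a_p,b_p$ for each $y$-node $p$ of each width. Its edges are:

- $t_pt_q$, whenever $q$ is a child of $p$;
- $t_pa_p$ and $t_pb_p$, for every $p$;
- $a_pb_q$, whenever $p$ and $q$ have the same width, $|p|>0$, and the last bit of $s_{\delta(p,q)}(p)$ is $1$.

The vertex $t_p$ has colour $0$ if $p$ is a root, colour $1$ if $|p|$ is odd, and colour $2$ otherwise. Each $a_p$ has colour $3$, and each $b_p$ has colour $4$. All five colours occur, and adjacent vertices have different colours.

**Lemma 6.** If $x\preceq y$, there is a colour-preserving embedding $\Gamma_x\to\Gamma_y$.

*Proof.* Let $w$ witness $x\preceq y$. For an $x$-node $p$ of width $n$ and length $k$, put
$$p^+=(s_0,\dots,s_n,\,y{\restriction}k;\ u_1,\dots,u_n,\,w{\restriction}k).$$
Since $s_n=x{\restriction}k$, this is a $y$-node of width $n+1$.

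The map $p\mapsto p^+$ is injective and preserves length. It preserves and reflects both equality of width and the child relation. The new coordinates $s_{n+1}$ are always comparable, so $\delta(p^+,q^+)=\delta(p,q)$. Hence sending $t_p,a_p,b_p$ to $t_{p^+},a_{p^+},b_{p^+}$ preserves colours, edges and non-edges. ∎

**Lemma 7.** Let $f:\Gamma_x\to\Gamma_y$ be a colour-preserving embedding, and let $\Delta$ be an induced coloured subgraph of $\Gamma_y$ containing its range. There is a real $z$ with $x\preceq z\preceq y$ that is computable from every copy of $\Delta$.

*Proof.* **Step 1: a chain from $x$ to $y$.** Let $r_k$ be the node of length $k$ in $F^0_x$. The vertices $f(t_{r_k})$ have colours at most $2$. They form a path without repetitions that starts at a vertex of colour $0$. So $f(t_{r_k})=t_{p_k}$, where $p_0,p_1,\dots$ is a branch of some $F^n_y$ and $|p_k|=k$.

The only neighbours of $t_p$ with colours $3$ and $4$ are $a_p$ and $b_p$. Therefore $f(a_{r_k})=a_{p_k}$ and $f(b_{r_k})=b_{p_k}$.

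Let $x_0\preceq\dots\preceq x_n=y$ be the chain determined by this branch. We have $\delta(p,q)=0$ whenever $q$ is a root. Thus
$$x(k)=1\iff a_{r_{k+1}}b_{r_0}\text{ is an edge}\iff a_{p_{k+1}}b_{p_0}\text{ is an edge}\iff x_0(k)=1.$$
So $x_0=x$. It suffices to compute one of the $x_i$.

**Step 2: choosing the coordinate.** Let $K$ be the set of $p\in F^n_y$ such that $t_r,a_r,b_r\in\Delta$ for every initial segment $r$ of $p$, including $p$ itself. Every $p_k$ belongs to $K$. Let $i$ be least such that
$$s_j(p)\subset x_j\quad\text{for all }p\in K\text{ and all }j\text{ with }i\le j\le n.$$
Such an $i$ exists, because $i=n$ has this property.

If $i=0$, let $q=p_0$. If $i>0$, use the minimality of $i$ to choose $q\in K$ with $s_{i-1}(q)\not\subset x_{i-1}$. Put $m=|q|$.

Suppose $p\in K$ extends $p_m$. For $j\ge i$, the strings $s_j(p)$ and $s_j(q)$ are initial segments of $x_j$, so they are comparable. If $i>0$, then $s_{i-1}(p)$ extends $x_{i-1}{\restriction}m$ and is therefore incomparable with $s_{i-1}(q)$. Hence $\delta(p,q)=i$.

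Consequently, for every $k\ge m$ and **every** $p\in K$ of length $k+1$ extending $p_m$,
$$x_i(k)=1\iff a_pb_q\text{ is an edge}.\tag{1}$$

**Step 3: the computation.** Fix a copy of $\Delta$. As finite parameters, take $x_i{\restriction}m$ and the names of $t_{p_0},\dots,t_{p_m},b_q$ in this copy. Given $k\ge m$, search for a path $v_0,\dots,v_{k+1}$ of distinct vertices of colours at most $2$ such that:

- $v_j=t_{p_j}$ for $j\le m$;
- each $v_j$ has a neighbour of colour $3$ and a neighbour of colour $4$.

The search terminates, because $t_{p_0},\dots,t_{p_{k+1}}$ is such a path. Any path it finds ends at $t_p$ for some $p\in K$ of length $k+1$ extending $p_m$. The neighbour of colour $3$ of this endpoint is $a_p$, so (1) gives $x_i(k)$. Take $z=x_i$. ∎

### 2.2. Removing the colours

For each $c<5$, add to $\Gamma_y$ a new clique $Q_c$ of size $c+6$ with a distinguished vertex $h_c$. Join $h_c$ to every vertex of colour $c$, and then forget the colours. The result is $G_y$. Its vertex set is infinite, and its vertices and edges are uniformly computable from $y$. So we may uniformly present it on $\omega$.

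**Lemma 8.** Every embedding $G_x\to G_y$ maps each $Q_c$ onto $Q_c$, fixes each $h_c$, and restricts to a colour-preserving embedding $\Gamma_x\to\Gamma_y$.

*Proof.* A clique that meets $Q_c\setminus\{h_c\}$ lies inside $Q_c$. Any other clique containing $h_c$ has size at most $2$, since colour classes are independent. A clique inside $\Gamma_y$ has size at most $5$. So every clique of size at least $6$ lies in some $Q_c$.

By size and injectivity, the embedding maps $Q_4$ onto $Q_4$, then $Q_3$ onto $Q_3$, and so on. It therefore maps $\Gamma_x$ into $\Gamma_y$. It fixes $h_c$, which is the only vertex of $Q_c$ with a neighbour outside $Q_c$. Colours are determined by adjacency to the $h_c$, so they are preserved. ∎

*Proof of Theorem 2.* If $x\preceq y$, the embedding of Lemma 6 extends to $G_x\to G_y$.

Suppose $G_x\hookrightarrow H\hookrightarrow G_y$, and apply Lemma 8 to the composite embedding. The image of $H$ consists of all the $Q_c$ together with a subgraph $\Delta$ as in Lemma 7. Given names for the finitely many vertices of the $Q_c$, the graph $H$ computes a coloured copy of $\Delta$. So $H$ computes some $z$ with $x\preceq z\preceq y$. This proves (ii). Taking $H=G_y$ gives the remaining direction of (i). ∎

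## 3. The characterization and its first consequences

*Proof of Theorem 1.* The implication (a)⇒(b) is trivial. Bi-embeddability is $\Sigma^1_1$, which gives (b)⇒(c). For (c)⇒(d), take $R$ to be the equivalence relation.

Assume (d). The reflexive transitive closure $\preceq$ of $R$ is a $\Sigma^1_1$ quasi-order. For $x\in C$, we have $x\preceq z$ if and only if $z\in C$. Apply Theorem 2 and fix $x\in C$.

Every $y\in C$ computes $G_y$, and $G_y\approx G_x$ by (i). Conversely, every $H\approx G_x$ computes a member of $C$ by (ii). Hence $\operatorname{Sp}_\approx(G_x)={\uparrow}C$. ∎

**Corollary 9.** Each of the following is the bi-embeddability spectrum of a graph.

1. Every spectrum of a structure under isomorphism, elementary bi-embeddability, elementary equivalence or $\Sigma_n$-equivalence.
2. Every nonempty upward closed $\Sigma^1_1$ set of degrees.
3. The set $S\cap\operatorname{cone}(z)$, for every nonempty upward closed $\Sigma^1_1(z)$ set $S$.
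4. The set $\{\mathbf d:\mathbf d^{(\alpha)}\in S\}$, for every $S\in\mathrm{BE}$ and every computable ordinal $\alpha$.

*Proof.* The relations in (1) are $\Sigma^1_1$. For (3), the set $\{z\oplus x:x\in S\}$ is uniformly $\Sigma^1_1$ in its members. Item (2) is the case of computable $z$.

For (4), write $S={\uparrow}C$ as in Theorem 1(d), and let
$$C'=\{(e,x):\Phi_e^{x^{(\alpha)}}\text{ is total and belongs to }C\}.$$
The map $x\mapsto x^{(\alpha)}$ is $\Delta^1_1$, so $C'$ is uniformly $\Sigma^1_1$ in its members. Its upward closure is the required set. ∎

Item (2) includes the nonarithmetical degrees, the nonhyperarithmetical degrees, the PA degrees, and the degrees computing a Martin-Löf random. The last two are not in ISO [AM].

Item (4) fails for ISO at $\alpha=\omega$ [So]. It shows that $\{\mathbf d:\mathbf d^{(\alpha)}\ge\mathbf 0^{(\beta)}\}\in\mathrm{BE}$ for all computable $\alpha,\beta$. This was known for successor ordinals, and the extension to limits was considered doubtful in [FRS].

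## 4. Proof of Theorem 3

Suppose $S={\uparrow}C$ as in Theorem 1(d). Each $x\in S$ computes a member of $C$. So $C$, and hence $S$, is $\Sigma^1_1(x)$. This proves the second assertion.

For the first assertion we use the following standard facts [Mos, Chapters 4 and 7].

- **Borel codes.** There are a $\Pi^1_1$ set of codes $c$ for Borel sets $B_c$, a $\Sigma^1_1$ relation $M$ and a $\Pi^1_1$ relation $M'$ such that $v\in B_c\iff M(c,v)\iff M'(c,v)$ for every code $c$. Every $\Delta^1_1(x)$ set has an $x$-computable code.
- **Selection.** If $P\subseteq2^\omega\times\omega$ is $\Pi^1_1(z)$ and $\forall x\,\exists e\,P(x,e)$, then some $\Delta^1_1(z)$ function $e(x)$ satisfies $\forall x\,P(x,e(x))$.
- **Boundedness.** The order types in a $\Sigma^1_1(z)$ set of well-orders are bounded below $\omega_1^z$, the least ordinal with no $z$-computable copy.

The relation "$c$ and $d$ are codes and $B_c=B_d$" is $\Pi^1_1$. So there is a linear order $L(c,d)$, uniformly computable from $c\oplus d$, that is a well-order exactly when this relation holds.

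Assume $S$ is $\Delta^1_1(x)$ for every $x\in S$. Choose $z\in S$ with $\omega_1^z$ least. Since $z$ computes a code for $S$, the relation
$$x\notin S,\quad\text{or}\quad\Phi_e^x\text{ is total and is a code for }S$$
is $\Pi^1_1(z)$. For every $x$ it holds for some $e$. Take a $\Delta^1_1(z)$ selector $e(x)$, and put $c_x=\Phi^x_{e(x)}$ for $x\in S$.

The set $\{L(c_x,c_y):x,y\in S\}$ is a $\Sigma^1_1(z)$ set of well-orders. Choose an infinite $\alpha<\omega_1^z$ bounding their order types. By the choice of $z$, every $x\in S$ computes a well-order $W_x$ of $\omega$ of type $\alpha$.

Consider triples $(x,c,W)$, where $x,c$ are reals and $W$ is a binary relation on $\omega$. Define a $\Sigma^1_1$ relation, without parameters, by
$$(x,c,W)\mathrel R(y,d,V)\iff M(c,y)\ \wedge\ W\cong V\ \wedge\ L(c,d)\hookrightarrow W.$$
Call $(x,c,W)$ *good* if $x\in S$, $c$ is a code for $S$, and $W$ is a well-order of type $\alpha$.

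Every $R$-successor $(y,d,V)$ of a good triple is good. Indeed, the first clause gives $y\in S$, and the second gives $V\cong\alpha$. The third makes $L(c,d)$ a well-order, so $d$ is a code for $S$.

For $x\in S$, the triple $\tau_x=(x,c_x,W_x)$ is good and is computable from $x$. Moreover, $\tau_x\mathrel R\tau_y$ for all $x,y\in S$.

Let $E$ be the relation of mutual reachability by finite $R$-paths. This is a $\Sigma^1_1$ equivalence relation. The class of $\tau_z$ contains every $\tau_x$ and contains only good triples. Its upward closure is therefore $S$, and Theorem 1 gives $S\in\mathrm{BE}$. ∎

## 5. Cones and bases

The next lemma is the standard argument that an isomorphism spectrum is not a nontrivial countable union of cones (see [Kn, M21], and compare [R18]).

**Lemma 10.** Suppose every copy of $B$ computes one of countably many reals $a_i$. Then there is a single $i$ such that every structure into which $B$ embeds elementarily computes $a_i$.

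*Proof.* For a bijection $g:\omega\to B$, let $B_g$ be the pulled-back copy of $B$. For a finite injective sequence $\tau$ from $B$, let $D(\tau)$ be the finite part of the diagram determined by $\tau$ in the first $|\tau|$ relation symbols.

By the Baire category theorem, there are $i,e,\sigma$ such that the bijections $g$ with $\Phi_e^{B_g}=a_i$ are dense among those extending $\sigma$. Hence
$$a_i(k)=v\iff\exists\tau\supseteq\sigma\ \ \Phi_e^{D(\tau)}(k){\downarrow}=v.$$
Thus every enumeration of the existential type of $\sigma$ computes $a_i$. A structure into which $B$ embeds elementarily has a tuple with exactly this existential type, and so can enumerate it. ∎

*Proof of Theorem 4(i).* Let $S=\bigcup_i\operatorname{cone}(a_i)$. If the $a_i$ are hyperarithmetically equivalent, they are all $\Delta^1_1(x)$ for each $x\in S$. Then $S$ is $\Delta^1_1(x)$ as well, and Theorem 3 applies.

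Conversely, suppose $S\in\mathrm{BE}$ and fix $i$. Assume for a contradiction that $J=\{j:a_j\notin\Delta^1_1(a_i)\}$ is nonempty. By Theorem 3, the set
$$V=S\setminus\bigcup_{j\notin J}\operatorname{cone}(a_j)$$
is $\Sigma^1_1(a_i)$. By incomparability it contains every $a_j$ with $j\in J$, so it is nonempty. It is covered by the countably many sets $N_{e,j}=\{x:\Phi_e^x=a_j\}$, where $j\in J$.

We now use the usual proof of the Gandy–Kreisel–Tait basis theorem. The Gandy–Harrington topology, generated by the $\Sigma^1_1(a_i)$ sets, satisfies the Baire category theorem [Gao]. Let $U$ be a nonempty $\Sigma^1_1(a_i)$ set and let $j\in J$. Then $U\not\subseteq N_{e,j}$, since otherwise $a_j$ would be $\Delta^1_1(a_i)$. So for some $k$, the set
$$\{x\in U:\ \Phi_e^x(k)\text{ diverges or differs from }a_j(k)\}$$
is nonempty. It is $\Sigma^1_1(a_i)$ and disjoint from $N_{e,j}$. Thus each $N_{e,j}$ is nowhere dense, and these sets cannot cover the nonempty open set $V$. ∎

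*Proof of Theorem 4(ii).* By the Kleene–Post construction, choose a uniformly arithmetical sequence $(a_i)_{i<\kappa}$ of pairwise Turing incomparable reals. Corollary 9(2) gives a graph $G$ with
$$\operatorname{Sp}_\approx(G)=\bigcup_{i<\kappa}\operatorname{cone}(a_i).$$

For every $B\approx G$, Lemma 10 gives a $j$ with $\operatorname{Sp}_\cong(B)\subseteq\operatorname{cone}(a_j)$. If $a_i$ computes a copy of $B$, then incomparability forces $j=i$, and so $\operatorname{Sp}_\cong(B)=\operatorname{cone}(a_i)$. Choosing one such $B$ for each $i$ gives a basis of size $\kappa$.

Any basis must cover the degree of each $a_i$. It therefore has, for each $i$, a member with spectrum $\operatorname{cone}(a_i)$. It has no further member, because that member's spectrum would lie inside one of these cones. ∎

## 6. Proof of Theorem 5

### 6.1. The separations

Corollary 9(1) gives $\mathrm{EBE}\subseteq\mathrm{BE}$. Choose Turing incomparable arithmetical reals $a,b\ge_T0'$. By Corollary 9(2), there is a graph $G$ with
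$$\operatorname{Sp}_\approx(G)=S:=\operatorname{cone}(a)\cup\operatorname{cone}(b).$$
By Lemma 10, a member of ISO or EBE that is contained in $S$ lies inside one of the two cones. So $S$ belongs to neither collection, and $\mathrm{EBE}\ne\mathrm{BE}$.

For the other separation we use two published theorems.

- For every automorphically nontrivial graph $G$, the set $\{\mathbf d:\mathbf d'\in\operatorname{Sp}_\approx(G)\}$ belongs to EBE [R22, Theorem 3].
- If $U\in\mathrm{ISO}$, then $\{\mathbf d':\mathbf d\in U\}\in\mathrm{ISO}$ [SS].

Our graph $G$ has no computable copy, so it is nontrivial. Hence $U=\{\mathbf d:\mathbf d'\in S\}\in\mathrm{EBE}$. By Friedberg's jump inversion theorem, $\{\mathbf d':\mathbf d\in U\}=S$. Since $S\notin\mathrm{ISO}$, we conclude that $U\notin\mathrm{ISO}$.

It remains to prove $\mathrm{ISO}\subseteq\mathrm{EBE}$.

### 6.2. Forcing embeddings to be onto

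**Lemma 11.** There are a computable set $D=\omega\sqcup N$, with $N$ infinite, and a computable binary relation $\Lambda$ on $D$ with the following properties.

1. Every permutation of $\omega$ extends to a self-embedding of $(D,\Lambda)$ that maps $N$ into $N$.
2. Suppose $h:D\to D$ is injective, $h(\omega)\subseteq\omega$, $h(N)\subseteq N$, and $\Lambda(u,v)$ implies $\Lambda(hu,hv)$. Then $h(\omega)=\omega$.

*Proof.* Let $N$ consist of the tuples $p=(s_0,\dots,s_n;u_1,\dots,u_n)$, for $n,k\ge0$, whose coordinates lie in $\omega^k$ and satisfy $s_0=(0,1,\dots,k-1)$ and
$$s_{i-1}(j)=u_i(m)\ \Longrightarrow\ s_i(j)=m\qquad(1\le i\le n;\ j,m<k).\tag{2}$$
As before, the nodes of each width $n$ form a tree, and those of width $0$ form a ray $r_0,r_1,\dots$.

An infinite branch of width $n$ determines functions $f_0,\dots,f_n$ and $w_1,\dots,w_n$ on $\omega$. Every $f_i$ is surjective. Indeed, $f_0$ is the identity. If $f_{i-1}$ is surjective and $m$ is given, choose $j$ with $f_{i-1}(j)=w_i(m)$. Then (2) gives $f_i(j)=m$.

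Let $\Lambda$ consist of the following pairs:

- $(p,p)$, where $p$ is a root;
- $(p,q)$, where $q$ is a child of $p$;
- $(p,m)$, where $p$ has width $n$ and positive length, and $m\in\omega$ is the last entry of $s_n(p)$.

For (1), extend a permutation $\pi$ by sending a node $p$ of length $k$ to
$$(s_0,\dots,s_n,\ \pi\circ s_n;\ u_1,\dots,u_n,\ \pi^{-1}{\restriction}k).$$
This tuple satisfies (2). The resulting map is injective, and it preserves and reflects each of the three kinds of pairs in $\Lambda$.

For (2), note that $h(r_0)$ is a root, because only roots have loops. By injectivity, each $h(r_{k+1})$ is a child of $h(r_k)$. So these nodes form a branch, say of width $n$. Since $\Lambda(r_{k+1},k)$ holds, we have $h(k)=f_n(k)$ for every $k$. Thus $h(\omega)=\omega$. ∎

### 6.3. Making the embeddings elementary

We now hide $\Lambda$ from first-order logic while keeping it visible to embeddings. The idea of coding a relation by elementarily equivalent fibres is taken from [R22].

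**Proposition 12.** For every structure $A$, there is a structure $A^*$ with
$$\operatorname{Sp}_\cong(A)=\operatorname{Sp}_{\approx_e}(A^*)=\operatorname{Sp}_\approx(A^*).$$

*Proof.* Let $A$ have universe $\omega$. The universe of $A^*$ consists of $D$ together with a *fibre* over each pair $(u,v)\in D^2$. This fibre contains elements $(u,v,j)$ for all $j\in\omega$. It contains one further element $(u,v,\infty)$ exactly when $\Lambda(u,v)$ holds.

The structure $A^*$ has:

- unary predicates for $\omega$ and $N$;
- the relations of $A$, on $\omega$;
- a ternary relation saying that $e$ lies in the fibre over $(u,v)$;
- for each $j\in\omega$, a unary predicate $U_j$ true exactly of the elements $(u,v,j)$.

The relation $\Lambda$ is not in the language. Clearly $A$ computes $A^*$.

*Claim 1. If $A\cong B$, then $A^*$ embeds elementarily in $B^*$.*

Extend an isomorphism $A\to B$ to a map $h:D\to D$ by Lemma 11(1), and set $h(u,v,j)=(hu,hv,j)$ for $j\in\omega\cup\{\infty\}$. Since $h$ preserves and reflects $\Lambda$, it maps each fibre bijectively onto the corresponding fibre.

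Fix a finite sublanguage and a finite tuple from $A^*$. Choose a finite $D_0\subseteq D$ such that each entry of the tuple lies in $D_0$ or in a fibre over $D_0^2$. Choose a permutation $g$ of $D$ that agrees with $h$ on $\omega\cup D_0$.

Extend $g$ to the fibres as follows. Over $D_0^2$, use $h$. Over any other pair $(u,v)$, use any bijection onto the fibre over $(gu,gv)$ that respects the finitely many $U_j$ in the sublanguage. Such a bijection exists, because every fibre has one element in each of these $U_j$ and infinitely many other elements.

The result is an isomorphism between the reducts of $A^*$ and $B^*$ that agrees with $h$ on the given tuple. Hence $h$ is elementary.

*Claim 2. Every $H\approx A^*$ computes a copy of $A$.*

Take embeddings $f:A^*\to H$ and $g:H\to A^*$. The relation $\Lambda(u,v)$ holds exactly when the fibre over $(u,v)$ has an element satisfying no $U_j$. The self-embedding $gf$ preserves this property. By Lemma 11(2), it maps $\omega$ onto $\omega$.

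So $g$ maps the part of $H$ named by the predicate for $\omega$ isomorphically onto $A$. That part is computable from $H$, which proves the claim.

By Claim 1, every copy $B$ of $A$ computes a structure $B^*\approx_eA^*$. Together with Claim 2, this gives
$$\operatorname{Sp}_\cong(A)\subseteq\operatorname{Sp}_{\approx_e}(A^*)\subseteq\operatorname{Sp}_\approx(A^*)\subseteq\operatorname{Sp}_\cong(A).\qquad∎$$

This completes the proof of Theorem 5.

## 7. Two remarks

**The computation in Theorem 2(ii) cannot be made uniform.** Apply the theorem, with any choice of graphs, to an equivalence relation having a class $\{a,b\}$ of two Turing incomparable arithmetical reals. Suppose one Turing functional sent every $H\approx G_a$ to $a$ or $b$. It must send $G_a$ to $a$, and a finite part of $G_a$ determines an output bit at which $a$ and $b$ differ. Since $G_a\hookrightarrow G_b$, some finite permutation of $G_b$ begins with that finite part. This copy is $b$-computable and is sent to $a$, a contradiction.

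**A remaining question.** I do not know whether the uniformity in Theorem 1(d) can always be dropped. Is every nonempty upward closed set that is $\Sigma^1_1$ in each of its members a bi-embeddability spectrum? Theorem 3 proves this with $\Delta^1_1$ in place of $\Sigma^1_1$.
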